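\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\co}{\mathsf{co}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Approximation Schemes for Average Distortion\\ via Smoothed Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of embedding a finite metric space into $\R^k$, for fixed $k$, with the least possible \emph{average} distortion.
More generally, the objective is the $\ell_q$-distortion, which is the $q$-th moment of the distortions of the individual pairs.
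Previous algorithms achieve constant approximation factors when $q<k$.
We determine for which $q$ and $k$ the problem has a polynomial-time approximation scheme (PTAS).
For $q<k$ we give a randomized PTAS that applies to arbitrary metrics.
For $q>k$ we prove that approximation within some constant factor is NP-hard.
For $q=k$ we rule out a PTAS under the planted clique hypothesis.
In particular, average distortion has a PTAS in the plane and in every higher dimension, and under this hypothesis it has none on the line.
The proofs combine metric partitions and dense constraint satisfaction with properties of Riesz potentials.
\end{abstract}

\section{Introduction}

A standard way to visualize or compress a metric data set is to map it into a Euclidean space of small dimension.
Some error is unavoidable, and its amount varies greatly from one input to another.
This leads to an optimization problem: given a metric space and a target dimension, find an embedding that is nearly the best one for that input.
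Whether this can be done efficiently depends on how the errors on the individual pairs are aggregated.

\textbf{Worst-case vs.~average distortion.}
Classically, an embedding is judged by its worst pair.
Matou\v{s}ek and Sidiropoulos \cite{MS10} showed that in every fixed dimension $k\geq 2$, this objective is NP-hard to approximate even within a polynomial factor.
Abraham, Bartal and Neiman \cite{ABN11} proposed to average the distortion over all pairs, or to take a higher moment.
They proved that every finite metric embeds into Euclidean space with constant average distortion.
Bartal, Fandina and Neiman \cite{BFN19} then took up the optimization problem.
By combining convex programming with a random projection, they obtained the ratio $1+O(1/\sqrt{k}+q/(k-q))$ for the $q$-th moment, when $q<k$.
This ratio approaches $1$ only as the dimension grows.
It has remained open whether one can get arbitrarily close to the optimum in a \emph{fixed} dimension, such as $2$ or $3$.

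\subsection{Problem formulation}

Fix an integer $k\geq 1$ and a real $q\geq 1$.
An instance is a metric space $(X,d)$ with $|X|=n$.
For an injective $f:X\to\R^k$ and distinct $x,y\in X$, let
\[
e_f(x,y)=\frac{\|f(x)-f(y)\|}{d(x,y)},
\]
where $\|\cdot\|$ is the Euclidean norm.
We call $e_f(x,y)$ the \emph{expansion} of the pair, and its reciprocal the \emph{contraction}.
As in \cite{BFN19,BFL22}, the \emph{$\ell_q$-distortion} of $f$ is
\[
\dist_q(f)=\Bigg(\binom{n}{2}^{-1}\sum_{\{x,y\}\in\binom{X}{2}}\max\left\{e_f(x,y),\frac{1}{e_f(x,y)}\right\}^q\Bigg)^{1/q}.
\]
The case $q=1$ is the \emph{average distortion}.
The goal is to minimize $\dist_q(f)$.

\subsection{Our contribution}

We show that the existence of an approximation scheme is governed by a threshold at $q=k$.

\textbf{Moments below the dimension.}
Our algorithm makes no assumption on the aspect ratio or on the intrinsic dimension of the input.

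\begin{theorem}[Approximation scheme for $q<k$]\label{thm:ptas}
Let $1\leq q<k$ be fixed.
There is a randomized algorithm that takes an $n$-point metric space and $\eps\in(0,1/2)$, runs in time $n^{O(1)}2^{2^{(1/\eps)^{O(1)}}}$, and with high probability outputs an embedding into $\R^k$ whose $\ell_q$-distortion is at most $1+\eps$ times the optimum.
\end{theorem}

\textbf{Moments at and above the dimension.}
The condition $q<k$ cannot be relaxed.
The hardness result of \cite{MS10} carries over to $\ell_q$-distortion once $q$ is a large multiple of $k$.
We prove hardness all the way down to the threshold.

\begin{theorem}[Hardness for $q>k$]\label{thm:above}
For every $k\geq 1$ and $q>k$ there is $\eps>0$ such that approximating the minimum $\ell_q$-distortion into $\R^k$ within a factor of $1+\eps$ is NP-hard.
\end{theorem}

At the threshold we use an average-case assumption.
The \emph{planted clique hypothesis}, in the form we need, concerns a graph drawn from $G(n,1/2)$ to which a clique is added on a uniformly random set of $\lfloor n^{1/3}\rfloor$ vertices.
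It states that no randomized polynomial-time algorithm finds a clique of this size with probability $\Omega(1)$ (see e.g.~\cite{Dug14}).

\begin{theorem}[Hardness for $q=k$]\label{thm:at}
Let $k\geq 1$.
Under the planted clique hypothesis, no randomized polynomial-time algorithm finds, with probability at least $2/3$, an embedding into $\R^k$ whose $\ell_k$-distortion is within a factor of $1.01^{1/k}$ of the optimum.
\end{theorem}

Both lower bounds hold for metrics whose distances lie within a factor of $2$ of each other.
We do not determine the best ratio attainable for $q\geq k$.

\subsection{Overview of our techniques}

\textbf{The approximation scheme.}
Our starting point is the method of Ihara Centurion, Mohammadi and Sidiropoulos \cite{IMS19} for learning a metric from similar and dissimilar pairs.
They partition the input into clusters whose optimal images lie in bounded balls, discretize these balls, and solve the resulting dense problem over a finite alphabet.
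In their setting a pair costs at most one unit, so the few pairs that the partition mishandles can be given up.
In ours a single pair can have unbounded cost, through either expansion or contraction.
We therefore follow their method with two repair steps.

\begin{description}
\item{\textbf{Step 1: Partitioning.}}
We cap the penalty for contraction, and we lengthen a small fraction of the distances at each point.
The optimal embedding of the modified instance is Lipschitz.
The points then split into a constant number of clusters, and the image of each point lies in a known ball around the image of its cluster center.

\item{\textbf{Step 2: Embedding the clusters.}}
We enumerate the positions of the centers along a minimum spanning tree.
After discretizing the balls, we are left with a dense constraint satisfaction problem of constant alphabet size.

\item{\textbf{Step 3: Repairing expansion.}}
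To return to the true distances, we draw a much finer random partition.
Each part moves to the image of a random representative, and we interpolate near the boundaries between parts.
Far pairs keep their total expected cost, up to a small error.
At a well-chosen scale, close pairs contribute almost nothing.

\item{\textbf{Step 4: Repairing contraction.}}
To remove the cap, we add Gaussian noise with a heavy-tailed random variance.
The variance is chosen so that the expectation of $\|a\|^{-q}$ does not increase at any $a\in\R^k$.
Only this step uses $q<k$.
\end{description}

\textbf{The lower bounds.}
For $q\geq k$ the function $\|a\|^{-q}$ is not integrable at the origin.
The cost is then sensitive to which points become neighbors in the image.
For $q>k$ we use this to encode a clique packing problem.
The main difficulty is to avoid any reliance on the structure of optimal point configurations, and we do so by a compactness argument.
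For $q=k$ all scales contribute equally, and a near-optimal embedding has to reveal large cliques.

\subsection{Related work}

\textbf{Average-case notions of distortion.}
Embeddings that may ignore a small fraction of the pairs were introduced in \cite{KSW09}.
Existential bounds on $\ell_q$-distortion appear in \cite{ABN11,BFN19,BFL22}.
The closest algorithmic result is that of \cite{BFN19}, discussed above.
The term average distortion is also used for a ratio between sums of distances.
For that different objective, a constant-factor approximation for non-contracting embeddings into the line is given in \cite{DGR06}.

\textbf{Multidimensional scaling.}
Demaine et al.~\cite{DHKLU21} apply discretization and dense constraint satisfaction to the Kamada--Kawai objective; see also \cite{BCHJL25}.
An additive scheme for least-squares error is given in \cite{ABH25}, and schemes for the number of violated distances in \cite{Fan26,EMVD26}.
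Under all of these objectives, collapsing a pair has finite cost.

\textbf{Borrowed tools.}
The clusters in Step 1 come from a density net, as in \cite{CDG06}.
Step 3 draws on exponential clocks \cite{BNS13,MPX13}, on the use of random partitions for Lipschitz extension \cite{LN05}, and on Haj{\l}asz gradients \cite{Haj96}.
Step 4 is a form of the classical superharmonicity of Riesz kernels \cite{Lan72}.
The tiling arguments in our lower bounds follow the study of Riesz energy by Hardin and Saff \cite{HS05}.
The device of hiding one planted clique among many is due to Dughmi \cite{Dug14}.

\subsection{Organization}
Section \ref{sec:prelim} fixes notation and states two known results.
Section \ref{sec:thick} carries out Steps 1 and 2.
Section \ref{sec:below} carries out Steps 3 and 4, and proves Theorem \ref{thm:ptas}.
Theorems \ref{thm:above} and \ref{thm:at} are proved in Sections \ref{sec:above} and \ref{sec:at} respectively.

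\section{Preliminaries}\label{sec:prelim}

Sums over $x\neq y$ range over ordered pairs, logarithms are natural, and implicit constants may depend on $q$ and $k$.
We work with
\[
\cost(f)=n^{-2}\sum_{x\neq y}\max\{e_f(x,y),1/e_f(x,y)\}^q=(1-1/n)\,\dist_q(f)^q,
\]
and we write $\OPT=\inf_f\cost(f)\geq 1/2$.
Running times count operations on real numbers, including draws from standard distributions.

Let $\ball(x,t)=\{y\in X:d(x,y)\leq t\}$.
For $2\leq m\leq n$, let $s_m(x)>0$ be the least $t$ with $|\ball(x,t)|\geq m$.
Fewer than $m$ points are at distance less than $s_m(x)$ from $x$.
By the triangle inequality, $|s_m(x)-s_m(y)|\leq d(x,y)$.

The following algorithm takes the place of the pseudoregular partitions used in \cite{IMS19}.

\begin{theorem}[\cite{MS08}, in the form stated in \cite{DHKLU21}]\label{thm:csp}
Given a finite set $N$, functions $c_{xy}:N\times N\to[0,B]$ for the pairs of $X$, and $\gamma>0$, a randomized algorithm finds in time $n^2|N|^{O(1/\gamma^2)}$ a labeling $\ell:X\to N$ for which the expectation of $\sum_{x\neq y}c_{xy}(\ell(x),\ell(y))$ exceeds the minimum by at most $\gamma Bn^2$.
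\end{theorem}

\begin{theorem}[\cite{ABN11}]\label{thm:abn}
For every $p\geq 1$, every finite metric space has an embedding $\Phi$ into Euclidean space with $e_\Phi\geq 1$ on all pairs and $\dist_p(\Phi)=O(p)$.
\end{theorem}

For fixed $p\geq 2$ such an embedding into $\R^n$ can be found in polynomial time, because the requirements are convex in the Gram matrix.

\section{Dense constraints and thickened metric spaces}\label{sec:thick}

In this Section we solve a relaxation of the problem.
Let $\theta\in(0,1/2)$ be a parameter.
Define $h(t)=\max\{t,1/t\}^q$ for $t\geq\theta$, and $h(t)=\theta^{-q}$ for $0\leq t<\theta$.
The notation $O_\theta(\cdot)$ hides a factor of $\theta^{-O(1)}$.
We have
\begin{align}
t^q\leq h(t)\leq t^q+\theta^{-q},\qquad |h(t)-h(t')|=O_\theta\big(|t-t'|(1+t+t')^{q-1}\big).\label{eq:h}
\end{align}

Fix $m\in\{2,\ldots,n\}$ and let $R=n/m$.
The \emph{thickening} of $d$ is given on distinct points by
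\[
D(x,y)=\max\{d(x,y),\,s_m(x)/8,\,s_m(y)/8\}.
\]
It is the maximum of $d$ and an ultrametric, so it is a metric.
Since $s_m$ is $1$-Lipschitz,
\begin{align}
s_m(x)/8\leq D(x,y)\leq\max\{d(x,y),s_m(x)\}.\label{eq:D}
\end{align}
Let $T_D(f)=n^{-2}\sum_{x\neq y}h(\|f(x)-f(y)\|/D(x,y))$, and define $T_d$ in the same way.
Note that $T_d\leq\cost$.
By \eqref{eq:D}, the metrics $D\geq d$ differ on at most $mn$ ordered pairs.
Hence \eqref{eq:h} gives
\begin{align}
\inf_f T_D(f)\leq\OPT+\theta^{-q}m/n.\label{eq:relax}
\end{align}

\begin{lemma}[Optimal embeddings are Lipschitz]\label{lem:lip}
$T_D$ has a minimizer $f^*$ that is $L$-Lipschitz with respect to $D$, where $L=O_\theta(R^2)$.
\end{lemma}

\begin{proof}
A minimizer exists since $T_D$ is continuous, is invariant under translation, and tends to infinity with the diameter of the image.
Write $e(x,y)=\|f^*(x)-f^*(y)\|/D(x,y)$, with $e(x,x)=0$, and let $F(x)=\sum_y e(x,y)^q$.
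Comparing with a constant map gives $\sum_xF(x)\leq\theta^{-q}n^2$.

Fix $x$.
Some $w\in\ball(x,s_m(x))$ has $F(w)\leq\theta^{-q}nR$.
By \eqref{eq:D}, $D(w,y)\leq s_m(x)+D(x,y)\leq 9D(x,y)$ for all $y\neq x$.
Moving $x$ to $f^*(w)$ does not improve $f^*$, so by \eqref{eq:h},
\[
F(x)\leq\theta^{-q}n+9^qF(w)=O_\theta(nR).
\]
Now let $x'\neq x$.
By averaging, some $y\in\ball(x,s_m(x))$ has $e(x,y)^q+e(x',y)^q=O_\theta(R^2)$.
Both $D(x,y)$ and $D(x',y)$ are at most $9D(x,x')$.
The triangle inequality through $f^*(y)$ gives $e(x,x')=O_\theta(R^2)$.
\end{proof}

\begin{lemma}[Embedding a thickened space]\label{lem:thick}
For $\eps\in(0,1/2)$, we can compute in time $n^{O(1)}2^{(R/(\theta\eps))^{O(1)}}$ a random $f:X\to\R^k$ with $\E[T_D(f)]\leq T_D(f^*)+\eps$, and with $T_D(f)\leq\theta^{-q}$ always.
\end{lemma}

\begin{proof}
Write $s=s_m$, and scan the points in order of non-decreasing $s$.
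If some existing center $c$ has $d(x,c)\leq 2s(x)$, set $c(x)=c$.
Otherwise make $x$ a center and set $c(x)=x$.
The balls $\ball(c,s(c))$ around the centers are disjoint, so there are at most $R$ centers.
Also $D(x,c(x))\leq 2s(x)$ for all $x$.

Take a rooted minimum spanning tree of the centers under $D$.
Given a vector $u_a$ for every tree edge $a$, and a vector $v_x$ for every point $x$, define
\begin{align}
f(x)=s(x)v_x+\sum_a D(a)u_a,\label{eq:form}
\end{align}
where $a$ ranges over the path from the root to $c(x)$.
By Lemma \ref{lem:lip}, a translate of $f^*$ has this form with all vectors of norm at most $2L$.

Let $x\neq y$.
Every edge on the tree path between $c(x)$ and $c(y)$ has length at most $D(c(x),c(y))\leq 33D(x,y)$.
Moreover, $s(x)+s(y)\leq 16D(x,y)$.
So the absolute values of the coefficients in $f(x)-f(y)$ sum to at most $33R\cdot D(x,y)$.

Let $N$ be a $\gamma$-net of the ball of radius $2L$ in $\R^k$, with $|N|=O(L/\gamma)^k$.
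Rounding the vectors of $f^*$ to $N$ changes each ratio $\|f^*(x)-f^*(y)\|/D(x,y)$ by at most $33R\gamma$.
For every map of the form \eqref{eq:form} with vectors in $N$, these ratios are at most $66RL$.
By \eqref{eq:h}, for a suitable $\gamma=(\theta\eps/R)^{O(1)}$, the rounding increases $T_D$ by at most $\eps/2$.

We enumerate the at most $|N|^R$ choices of the vectors $u_a$.
For each of them, choosing the vectors $v_x\in N$ is an instance of Theorem \ref{thm:csp} with $B=O_\theta((RL)^q)$, which we solve with expected error $\eps n^2/2$.
We return the best map found, or a constant map if that is better.
\end{proof}

\section{Minimizing the moments below the dimension}\label{sec:below}

In this Section we turn the map $f$ of Lemma \ref{lem:thick} into an embedding of nearly the same true cost.
We first pass from $T_D$ to $T_d$, and then from $T_d$ to $\cost$.
Write $e(x,y)=\|f(x)-f(y)\|/D(x,y)$, so that $\sum_{x\neq y}e(x,y)^q\leq\theta^{-q}n^2$.
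Let $0<\tau\leq 1/100$ be small enough that $\lambda=(1-\tau)^{-q}\leq 2$.
Let $J=\lceil\tau^{-2q-2}\rceil$, and assume for now that $2^Jm\leq\tau n$.

\subsection{A scale of small oscillation}

We begin by finding a neighborhood size at which the local variation of $f$ is cheap.

\begin{lemma}\label{lem:scale}
We can compute in polynomial time some $M\in\{2m,4m,\ldots,2^Jm\}$ and $G:X\to[0,\infty)$ satisfying the following conditions:
\begin{description}
\item{(1)} If $d(x,w)\leq s_M(x)/2$, then $\|f(x)-f(w)\|\leq s_M(x)(G(x)+G(w))$.
\item{(2)} $M\sum_xG(x)^q=O_\theta(n^2/J)$.
\end{description}
\end{lemma}

\begin{proof}
For $1\leq j\leq J$, let $m_j=2^jm$ and $t_j=s_{m_j}$, and define
\[
H_j(x)=\frac{1}{|\ball(x,2t_j(x))|}\sum_{y\in\ball(x,5t_j(x))}\left(\frac{\|f(x)-f(y)\|}{t_j(x)}\right)^q.
\]
Suppose that $d(x,w)\leq t_j(x)/2$, so that $t_j(x)/2\leq t_j(w)\leq 3t_j(x)/2$.
The set $\ball(x,2t_j(x))\cup\ball(w,2t_j(w))$ is contained in both $\ball(x,5t_j(x))$ and $\ball(w,5t_j(w))$.
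Minkowski's inequality over a uniformly random point of this set gives
\[
\|f(x)-f(w)\|\leq t_j(x)H_j(x)^{1/q}+t_j(w)H_j(w)^{1/q}.
\]
Thus (1) holds for every $j$, with $M=m_j$ and $G=2H_j^{1/q}$.

By \eqref{eq:D}, every $y\in\ball(x,5t_j(x))$ has $D(x,y)\leq 5t_j(x)$.
Therefore
\[
\sum_jm_jH_j(x)\leq\sum_{y\neq x}e(x,y)^q\sum_{j:\,5t_j(x)\geq D(x,y)}\frac{m_j}{|\ball(x,2t_j(x))|}\left(\frac{D(x,y)}{t_j(x)}\right)^q.
\]
Group the indices of the inner sum by the integer $i\geq 0$ with $2^i\leq 5t_j(x)/D(x,y)<2^{i+1}$.
If $j'$ is the largest index of a group, then every $j$ in the group has $2t_j(x)\geq t_{j'}(x)$, and so $|\ball(x,2t_j(x))|\geq m_{j'}$.
Hence the group contributes at most $2\cdot 5^q2^{-iq}$, and the inner sum is $O(1)$.
We get $\sum_jm_j\sum_xH_j(x)=O_\theta(n^2)$, and the best $j$ satisfies (2).
\end{proof}

\subsection{Smoothed partitions and expansion}

Write $s=s_M$.
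We create four copies of each point of $X$, called \emph{sites}.
A site inherits the distances and the value of $s$ of its point.
For a point $x$ and a site $z$, let
\[
\kappa(x,z)=\left(1-\frac{d(x,z)}{\tau s(z)}\right)_+,\qquad Z(x)=\sum_z\kappa(x,z)^q\geq 4,\qquad P(x,z)=\frac{\kappa(x,z)^q}{Z(x)},
\]
where $t_+=\max\{t,0\}$.
We say that $z$ \emph{covers} $x$ if $\kappa(x,z)>0$.
In that case $|s(x)-s(z)|<\tau s(z)$.
Consequently, each site covers fewer than $M$ points, each point is covered by fewer than $4M$ sites, and
\begin{align}
d(x,w)\leq 3\tau s(x)\quad\text{whenever some site covers both $x$ and $w$}.\label{eq:cover}
\end{align}

\textbf{Representatives.}
Let $\mu_z=\sum_xP(x,z)$.
Each site $z$ independently draws a point $w_z$, which equals $w$ with probability
\[
Q(z,w)=\frac{P(w,z)+(\tau/4)\cdot\mathbf{1}[z\text{ is a copy of }w]}{\mu_z+\tau/4}.
\]
Then $z$ covers $w_z$, and for every $w\in X$,
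\begin{align}
\sum_z(\mu_z+\tau/4)\,Q(z,w)=1+\tau.\label{eq:mass}
\end{align}

\textbf{Clocks.}
Each site also draws an independent exponential variable $\xi_z$ of rate $1$.
Let
\[
\sigma_z(x)=\kappa(x,z)\xi_z^{-1/q},\qquad\sigma(x)=\max_z\sigma_z(x),\qquad b_z(x)=\frac1\tau\left(\frac{\sigma_z(x)}{\sigma(x)}-1+\tau\right)_+.
\]
Assigning each $x$ to the site that attains $\sigma(x)$ gives a random partition of $X$.
The set $A(x)=\{z:b_z(x)>0\}$ consists of this site and its close competitors.

\textbf{The map.}
We define $g:X\to\R^k$ coordinate by coordinate:
\[
g_i(x)=\int_0^1\max\{f_i(w_z):b_z(x)>t\}\,dt.
\]
Since $\max_zb_z(x)=1$, the value $g_i(x)$ lies between the least and the greatest $f_i(w_z)$ with $z\in A(x)$.
In particular, $g(x)=f(w_z)$ when $A(x)=\{z\}$.
If the values $f_i(w_z)$ for $z\in A(x)\cup A(y)$ lie in $[\alpha,\alpha']$, then
$g_i(x)=\alpha+\int_\alpha^{\alpha'}\max\{b_z(x):f_i(w_z)>v\}\,dv$,
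with $\max\emptyset=0$, and likewise for $y$.
Therefore
\begin{align}
|g_i(x)-g_i(y)|\leq(\alpha'-\alpha)\max_z|b_z(x)-b_z(y)|.\label{eq:interp}
\end{align}

\begin{lemma}\label{lem:clocks}
For all points $x,x'$ and distinct sites $z,z'$, we have:
\begin{description}
\item{(1)} $P(x,z)/\lambda\leq\Pr[A(x)=\{z\}]\leq\Pr[z\in A(x)]\leq\lambda P(x,z)$.
\item{(2)} $\Pr[z\in A(x)\text{ and }z'\in A(x')]=O(P(x,z)P(x',z'))$.
\end{description}
\end{lemma}

\begin{proof}
For fixed $x$, the variables $\sigma_z(x)^{-q}$ are independent exponentials with rates $\kappa(x,z)^q$.
We have $z\in A(x)$ exactly when $\sigma_z(x)^{-q}/\lambda$ is smaller than the variables of all other sites.
We have $A(x)=\{z\}$ exactly when $\lambda\sigma_z(x)^{-q}$ is at most all of them.
With $P=P(x,z)$, these events have probabilities $\lambda P/(\lambda P+1-P)$ and $P/(P+\lambda(1-P))$.
This gives (1).

Let $\Theta(x)$ be the minimum of $\sigma_{z''}(x)^{-q}$ over $z''\notin\{z,z'\}$.
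It is exponential with rate at least $Z(x)-2\geq Z(x)/2$.
The event $z\in A(x)$ implies $\xi_z<\lambda\kappa(x,z)^q\Theta(x)$, and similarly for $z'$ and $x'$.
So the probability in (2) is at most $\lambda^2\kappa(x,z)^q\kappa(x',z')^q\,\E[\Theta(x)\Theta(x')]$.
By Cauchy--Schwarz, the expectation is at most $8/(Z(x)Z(x'))$.
\end{proof}

\begin{lemma}[Removing the thickening]\label{lem:smooth}
$\E[T_d(g)]\leq T_D(f)+O_\theta(\tau)$.
\end{lemma}

\begin{proof}
For a pair $x\neq y$, let $\bar s=\min\{s(x),s(y)\}$.
We call the pair \emph{far} if $d(x,y)\geq\bar s/4$, and \emph{close} otherwise.
A close pair is \emph{tight} if $d(x,y)<\tau\bar s/8$.

\textbf{Far pairs.}
Here $s(x),s(y)\leq 5d(x,y)$.
By \eqref{eq:cover} no site covers both points, so $A(x)$ and $A(y)$ are independent.
Let $w,w'$ be representatives of sites covering $x,y$ respectively.
By \eqref{eq:cover}, $|d(w,w')-d(x,y)|\leq 30\tau d(x,y)$.
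Also $s_m(w)\leq s(w)\leq 5.15\,d(x,y)\leq 8d(w,w')$, and likewise for $w'$.
Thus $D(w,w')=d(w,w')$, and
\[
\|f(w)-f(w')\|/d(x,y)=(1\pm 30\tau)\,e(w,w').
\]

By Lemma \ref{lem:clocks}, the event that $A(x)=\{z\}$ and $A(y)=\{z'\}$ has probability at most $(1+O(\tau))P(x,z)P(y,z')$.
On this event $g(x)=f(w_z)$ and $g(y)=f(w_{z'})$.
The event that $z\in A(x)$ and $z'\in A(y)$, but the two sets are not both singletons, has probability at most $(\lambda^2-\lambda^{-2})P(x,z)P(y,z')=O(\tau)P(x,z)P(y,z')$.
In that case we use the bound
\[
h(e_g(x,y))\leq O_\theta(1)\sum_{z\in A(x),\,z'\in A(y)}\big(1+e(w_z,w_{z'})^q\big).
\]
Let $\Pi(x,w)=\sum_zP(x,z)Q(z,w)$.
Combining the two cases with \eqref{eq:h}, we obtain
\[
\E[h(e_g(x,y))]\leq\sum_{w\neq w'}\Pi(x,w)\Pi(y,w')\Big(h(e(w,w'))+O_\theta(\tau)\big(1+e(w,w')^q\big)\Big).
\]
By \eqref{eq:mass}, $\sum_x\Pi(x,w)\leq 1+\tau$.
So the far pairs contribute at most $T_D(f)+O_\theta(\tau)$ to $\E[T_d(g)]$.

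\textbf{Close pairs.}
Each point has fewer than $M\leq\tau n$ close partners.
By \eqref{eq:h}, Lemma \ref{lem:scale}(2) and the choice of $J$, it is enough to prove
\begin{align}
\sum_{(x,y)\text{ close}}\E[e_g(x,y)^q]=O\Big(\tau^{-2q-1}M\sum_wG(w)^q\Big).\label{eq:close}
\end{align}
Let $\gamma_z=\E[G(w_z)^q]$.
By \eqref{eq:mass},
\begin{align}
\sum_z(\mu_z+1)\gamma_z=O\Big(\tau^{-1}\sum_wG(w)^q\Big).\label{eq:gamma}
\end{align}

For a close pair, let $U=A(x)\cup A(y)$ and $G^*=\max_{z\in U}G(w_z)$.
By \eqref{eq:cover}, any representatives $w,w'$ of sites in $U$ satisfy $d(w,w')\leq\bar s/3$ and $0.97\bar s\leq s(w)\leq 1.3\bar s$.
So Lemma \ref{lem:scale}(1) gives $\|f(w)-f(w')\|\leq 3\bar sG^*$.
By \eqref{eq:interp},
\begin{align}
\|g(x)-g(y)\|\leq O(\bar sG^*)\max_z|b_z(x)-b_z(y)|.\label{eq:osc}
\end{align}
If the pair is not tight, this yields $e_g(x,y)=O(G^*/\tau)$.
Moreover, $\E[(G^*)^q]\leq\lambda\sum_z(P(x,z)+P(y,z))\gamma_z$.
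These pairs therefore contribute $O(\tau^{-q}M\sum_z\mu_z\gamma_z)$ in total, which is within the bound \eqref{eq:close}.

\textbf{Tight pairs.}
Assume that $\sigma(x)\geq\sigma(y)$, and let
\[
\Lambda=\max\{1/\kappa(u,z):u\in\{x,y\},\ z\in A(u)\}.
\]
For $z\in U$ we have $\xi_z^{-1/q}\leq\Lambda\sigma(x)$, and $\kappa(\cdot,z)$ is $2/(\tau\bar s)$-Lipschitz.
Hence $|\sigma_z(x)-\sigma_z(y)|\leq\alpha\sigma(x)$, where $\alpha=2\Lambda d(x,y)/(\tau\bar s)$.
The maximum defining $\sigma(x)$ is attained in $U$, so also $\sigma(x)-\sigma(y)\leq\alpha\sigma(x)$.
It follows that $|\sigma_z(x)/\sigma(x)-\sigma_z(y)/\sigma(y)|\leq 2\alpha$ for $z\in U$.
Thus $|b_z(x)-b_z(y)|\leq 2\alpha/\tau$ for all $z$, and \eqref{eq:osc} gives $e_g(x,y)=O(\Lambda G^*/\tau^2)$.

The clocks are independent of the representatives, so
\[
\E[(\Lambda G^*)^q]\leq\sum_{u,u'\in\{x,y\}}\ \sum_{z\text{ covers }u}\ \sum_{z'\text{ covers }u'}\Pr[z\in A(u),\,z'\in A(u')]\,\frac{\gamma_z}{\kappa(u',z')^q}.
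\]
We apply Lemma \ref{lem:clocks}(2) when $z\neq z'$, and Lemma \ref{lem:clocks}(1) at $u'$ when $z=z'$.
Since $P(u',z')/\kappa(u',z')^q=1/Z(u')$, and fewer than $4M$ sites cover $u'$, we get
\[
\E[(\Lambda G^*)^q]=O\left(\frac{W(x)+W(y)}{\min\{Z(x),Z(y)\}}\right),\qquad\text{where }W(u)=\sum_{z\text{ covers }u}(MP(u,z)+1)\gamma_z.
\]
Let $N(u)$ consist of $u$ and its tight partners.
Any $v,v'\in N(u)$ satisfy $d(v,v')\leq\tau s(u)/4\leq\tau s(v')/2$.
So $Z(v)\geq 2^{-q}|N(u)|$ for all $v\in N(u)$.
Therefore
\[
\sum_{(x,y)\text{ tight}}\E[(\Lambda G^*)^q]=O\Big(\sum_uW(u)\Big)=O\Big(M\sum_z(\mu_z+1)\gamma_z\Big).
\]
Together with \eqref{eq:gamma}, this proves \eqref{eq:close}.
\end{proof}

\subsection{Riesz kernels and contraction}

The map $g$ may send many points to the same location.
Plain Gaussian noise would separate them.
However, when $q>k-2$, it can increase by a constant factor the cost of a pair whose length is comparable to the noise.
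A random variance avoids this.

\begin{lemma}\label{lem:riesz}
Let $q<k$ and $\beta=(k-q)/2$, and let $Y$ be a standard Gaussian vector in $\R^k$.
There is a random variable $V\geq 1$, independent of $Y$ and with $\Pr[V>t]=O(t^{-\beta})$, such that for all $a\in\R^k$ and $b>0$,
\[
\E\big[\|a+b\sqrt{V}\,Y\|^{-q}\big]\leq\min\{\|a\|^{-q},\,O(b^{-q})\}.
\]
\end{lemma}

\begin{proof}
By scaling we may take $b=1$.
Let $p_t$ be the density of $\sqrt t\,Y$.
A change of variables shows that $\|a\|^{-q}=c\int_0^\infty p_t(a)t^{\beta-1}dt$ for a constant $c>0$.
Since $p_t*p_v=p_{t+v}$,
\[
\E\big[\|a+\sqrt v\,Y\|^{-q}\big]=c\int_v^\infty p_t(a)(t-v)^{\beta-1}dt.
\]
This is largest at $a=0$, where it equals $v^{-q/2}\E[\|Y\|^{-q}]<\infty$.
So the second bound holds for any $V\geq 1$.
For the first, it suffices that $\E[(t-V)^{\beta-1}\mathbf{1}[V<t]]\leq t^{\beta-1}$ for all $t>1$.

If $\beta\geq 1$, take $V=1$.
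Otherwise let $B=\int_0^1w^{-\beta}(1-w)^{\beta-1}dw$, and give $V$ the probability density $B^{-1}v^{-1}(v-1)^{-\beta}$ on $(1,\infty)$.
It has the required tail.
The substitution $w=t(v-1)/(v(t-1))$ gives
\[
\int_1^t(t-v)^{\beta-1}v^{-1}(v-1)^{-\beta}dv=B\,t^{\beta-1}.\qedhere
\]
\end{proof}

\begin{lemma}[Removing the cap]\label{lem:noise}
Let $q<k$, and let $\theta$ be sufficiently small.
Given any $g:X\to\R^k$, we can compute in polynomial time a random $\widehat f:X\to\R^k$ with $\E[\cost(\widehat f)]\leq(1+\theta^{\Omega(1)})\,T_d(g)$.
\end{lemma}

\begin{proof}
Let $\Phi:X\to\R^n$ be given by Theorem \ref{thm:abn} with $p=2\lceil q\rceil$.
Let $\mathbf{A}$ be a $k\times n$ standard Gaussian matrix, and let $\nu=\sqrt\theta$.
Draw $V$ as in Lemma \ref{lem:riesz}, conditioned on $V\leq 1/\nu$.
Set
\[
\widehat f(x)=g(x)+\nu\sqrt V\,\mathbf{A}\Phi(x).
\]
Fix a pair, and let $t$, $t'$ and $b\geq 1$ be its expansions under $g$, $\widehat f$ and $\Phi$.
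Then $t'$ is distributed as $\|a+\nu b\sqrt V\,Y\|$, with $\|a\|=t$.
Let $\psi(t)=(t^q-t^{-q})_+$, with $\psi(0)=0$.
We have
\[
\max\{t',1/t'\}^q=(t')^{-q}+\psi(t'),\qquad h(t)=\min\{t^{-q},\theta^{-q}\}+\psi(t).
\]
The event on which we condition has probability $1-O(\nu^\beta)$, and $O(\nu^{-q})\leq\theta^{-q}$ for small $\theta$.
So Lemma \ref{lem:riesz} gives
\[
\E[(t')^{-q}]\leq(1+O(\nu^\beta))\min\{t^{-q},\theta^{-q}\}.
\]
Next, $|t'-t|\leq\sqrt\nu\,b\|Y\|$, and the derivative of $\psi$ is $O(t^{q-1})$.
Hence $\E[\psi(t')]\leq\psi(t)+O(\sqrt\nu)(t^q+b^q)$.
We sum over all pairs, using that $h(t)\geq\max\{1,t^q\}$ and that the average of $b^q$ is $O(1)$.
\end{proof}

\subsection{The algorithm}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem \ref{thm:ptas}]
Choose $\theta=\eps^{O(1)}$ so that the factor in Lemma \ref{lem:noise} is at most $1+\eps$.
Then choose $\tau=\eps^{O(1)}$ so that both $\theta^{-q}\tau$ and the error in Lemma \ref{lem:smooth} are at most $\eps$.
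Let $m=\max\{2,\lceil 4^{-J}n\rceil\}$, so that $R\leq 4^J=2^{(1/\eps)^{O(1)}}$.
Compute $f$ by Lemma \ref{lem:thick}.

If $m=2$, then $D=d$, and we set $g=f$.
Otherwise $2^Jm\leq 2^{1-J}n\leq\tau n$, and we compute $g$ as in Lemma \ref{lem:smooth}.
Using \eqref{eq:relax} in the second case, we get $\E[T_d(g)]\leq\OPT+3\eps$ in both.
Lemma \ref{lem:noise} then gives $\widehat f$ with
\[
\E[\cost(\widehat f)]\leq(1+\eps)(\OPT+3\eps)=(1+O(\eps))\OPT.
\]
By Markov's inequality applied to $\cost(\widehat f)-\OPT$, the cost is $(1+O(\eps))\OPT$ with probability at least $1/2$.
We keep the best of $O(\log n)$ independent runs, and we rescale $\eps$.
Lemma \ref{lem:thick} accounts for the stated running time, and the other steps take polynomial time.
\end{proof}

\section{NP-hardness above the dimension}\label{sec:above}

In this Section we prove Theorem \ref{thm:above}.
We first describe the large-scale shape of an embedding, in a way that will also serve for $q=k$.
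We then relate its small-scale structure to clique packings.
From now on $\delta>0$ is a small constant.
The constants in $O(\delta)$ do not depend on $\delta$, and $o(1)$ refers to $n\to\infty$ with $\delta$ fixed.

\subsection{Step densities}\label{sec:step}

Let $\ex(f)=n^{-2}\sum_{x\neq y}e_f(x,y)^q$ and $\co(f)=n^{-2}\sum_{x\neq y}e_f(x,y)^{-q}$.
Then $\ex(f)+\co(f)-1\leq\cost(f)\leq\ex(f)+\co(f)$.
Scaling $f$ by $t$ multiplies $\ex$ by $t^q$ and $\co$ by $t^{-q}$.
Hence, for every embedding $f$ and every random embedding $f'$,
\begin{align}
\cost(f)\geq 2\sqrt{\ex(f)\,\co(f)}-1,\qquad\OPT\leq 2\sqrt{\E[\ex(f')]\,\E[\co(f')]}.\label{eq:product}
\end{align}

A \emph{step density} is a probability density $\varphi$ on $\R^k$ that has bounded support and is constant on the cubes of some grid.
Define
\[
\ex(\varphi)=\iint\|u-v\|^q\varphi(u)\varphi(v)\,du\,dv,\qquad\co(\varphi)=\int\varphi^{1+q/k},\qquad\Gamma=\inf_\varphi\ \ex(\varphi)\,\co(\varphi).
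\]
Some ball of radius $(2\ex(\varphi))^{1/q}$ contains half of the mass, so $\Gamma>0$ by H\"older's inequality.
The product is invariant under dilation.
Thus there is a step density $\varphi_\delta$ with $\ex(\varphi_\delta)=1$ and $\co(\varphi_\delta)\leq\Gamma+\delta$.

\textbf{Cells.}
For large $b$, divide each cube of $\varphi_\delta$ having mass $\mu>0$ into $\lceil(b\mu)^{1/k}\rceil^k$ congruent subcubes.
Discard $o(b)$ of the subcubes so that exactly $b$ remain, and call these the \emph{cells}.
A cell has volume $(1+o(1))/(b\varphi_\delta)$, where $\varphi_\delta$ is evaluated on that cell.

\textbf{Histograms.}
Call $f$ \emph{normalized} if $\sum_{x\neq y}\|f(x)-f(y)\|^q=n^2$ and $\sum_x\|f(x)\|^q\leq n$.
Any embedding can be normalized by scaling it and moving a suitable point to the origin.
Let ${\cal Q}$ be the finite set of cubes in a fixed grid of side $\delta$ that meet the ball of radius $\delta^{-1/q}$ around the origin.
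A normalized $f$ maps all but $\delta n$ points into these cubes.

Let $X'$ be any set of at least $(1-3\delta)n$ such points, and let $n_Q$ be the number of them mapped into $Q\in{\cal Q}$.
The \emph{histogram} of $X'$ is the step density $\varphi$ with mass $n_Q/|X'|$ on $Q$.
Minkowski's inequality gives $\ex(\varphi)\leq 1+O(\delta)$.
Therefore
\begin{align}
\co(\varphi)\geq(1-O(\delta))\Gamma,\qquad\text{and also}\qquad\sum_Q\delta^{-q}n_Q^{1+q/k}=|X'|^{1+q/k}\co(\varphi).\label{eq:hist}
\end{align}

\subsection{Clique partitions and patterns}

The source of hardness is the following theorem of Petrank.

\begin{theorem}[\cite{Pet94}]\label{thm:3dm}
There are constants $B$ and $c>0$ such that, for instances of 3-Dimensional Matching in which each element lies in at most $B$ triples, it is NP-hard to distinguish those with a perfect matching from those in which every matching misses at least a $c$-fraction of the elements.
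\end{theorem}

\begin{lemma}\label{lem:factor}
There are constants $\Delta\geq 3$ and $c>0$ such that the following holds for $r\in\{3,4\}$.
Consider graphs $H$ with maximum degree at most $\Delta$, with no $(r+1)$-clique, and with $|V(H)|$ divisible by $r$.
It is NP-hard to distinguish those that can be partitioned into $r$-cliques from those in which disjoint $r$-cliques cover at most a $(1-c)$-fraction of the vertices.
\end{lemma}

\begin{proof}
Start from Theorem \ref{thm:3dm}.
If $r=4$, duplicate the third coordinate, so that the triples become $4$-tuples.
We use the standard gadget (see \cite{GJ79}).
The elements are vertices.
For each tuple $(u_1,\ldots,u_r)$, add a new clique $\{z_1,\ldots,z_r\}$, and for each $i$ add a new $(r-1)$-clique $B_i$ joined to both $u_i$ and $z_i$.

The only $r$-cliques are the sets $\{z_1,\ldots,z_r\}$, $B_i\cup\{u_i\}$ and $B_i\cup\{z_i\}$.
So there are exactly two ways for a packing to cover all new vertices of a gadget: one uses all of $u_1,\ldots,u_r$, and the other uses none.
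A perfect matching therefore gives a partition into $r$-cliques.
Conversely, a packing that misses $j$ vertices covers all but $j$ gadgets completely, and gives a matching that misses at most $(r+1)j$ elements.
The size of $H$ is linear in the number of elements, so the gap remains constant.
\end{proof}

\begin{lemma}[From an embedding to a clique partition]\label{lem:greedy}
There is a constant $C\geq 2$ with the following property.
Let $H$ have maximum degree at most $\Delta$ and no $5$-clique, and let $f:V(H)\to\R^k$ be injective.
Give each pair the weight $\|f(x)-f(y)\|^{-q}$.
Then $H$ has a partition into cliques such that the edges between different parts weigh at most $C$ times as much as the pairs at distance exactly $2$ in $H$.
\end{lemma}

\begin{proof}
Start with singletons, and scan the edges in order of non-decreasing length under $f$.
When an edge joins two parts whose union is a clique, merge them.

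Suppose that the edge $\{x,y\}$ ends up between different parts.
When it was scanned, the union of the parts of $x$ and $y$ had at most $8$ vertices, was connected by edges no longer than $\{x,y\}$, and was not a clique.
So this union contains a pair at distance $2$ in $H$ whose images are within $7\|f(x)-f(y)\|$ of each other.
Charge the edge to this pair.
Since degrees are bounded, each pair is charged $O(1)$ times.
\end{proof}

Fix $a=1/(2C)$.
A \emph{pattern} is a set of $N$ points in $[0,1]^k$, partitioned into \emph{blocks} of size at most $4$.
Its \emph{energy} is
\[
N^{-1-q/k}\sum_{u\neq v}w_{uv}\|u-v\|^{-q},
\]
where $w_{uv}=1-a$ if $u$ and $v$ share a block, and $w_{uv}=1$ otherwise.
Its \emph{$r$-fraction} is the fraction of its points that lie in blocks of size $r$.
Let $\eta$ be the lower limit, as $N\to\infty$, of the least energy of an $N$-point pattern.
Since $q>k$, a regular grid shows that $\eta<\infty$.

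\begin{lemma}[Optimal patterns need large blocks]\label{lem:pattern}
There are $r\in\{3,4\}$ and $\pi>0$ such that the following hold for patterns whose blocks have size at most $r$:
\begin{description}
\item{(1)} Some sequence of such patterns has $N\to\infty$, energy tending to $\eta$, and $r$-fraction tending to $\pi$.
\item{(2)} For each $\pi'<\pi$ there is $c_0>0$ such that all sufficiently large such patterns with $r$-fraction at most $\pi'$ have energy at least $\eta+c_0$.
\end{description}
\end{lemma}

\begin{proof}
Consider all sequences of patterns with $N\to\infty$ and energy tending to $\eta$, along which the $4$-fraction and the $3$-fraction converge.
The set of limits $(\pi_4,\pi_3)$ is non-empty, and it is compact by a diagonal argument.

We claim that $(0,0)$ is not such a limit.
Otherwise, the patterns of some sequence eventually have at least $N/3$ blocks of size at most $2$.
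Choose a point from each of these blocks.
Divide the unit cube into at most $N/10$ subcubes of side $O(N^{-1/k})$, and pair up the chosen points inside each subcube.
This gives at least $N/10$ pairs.
Merging the two blocks of each pair lowers the energy by $\Omega(a)$, which contradicts the definition of $\eta$.

Let $(\pi_4,\pi_3)$ be the lexicographically least limit.
Set $r=4$ if $\pi_4>0$, set $r=3$ otherwise, and let $\pi=\pi_r$.
A sequence with this limit gives (1), after deleting the $o(N)$ points in blocks of size $4$ when $r=3$.
A failure of (2) would produce a lexicographically smaller limit.
\end{proof}

\subsection{The reduction}

The reduction depends on $r$ and on one finite pattern.
Both are constants determined by $q$ and $k$.

\begin{proof}[Proof of Theorem \ref{thm:above}]
By Lemma \ref{lem:pattern}(1), fix a pattern with blocks of size at most $r$, energy at most $\eta+\delta$, and $r$-fraction in $(0,\pi+\delta]$.
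We take its number of points $N$ large in terms of $\delta$ and $\varphi_\delta$.

Let $H$ be an instance of Lemma \ref{lem:factor} with $rb$ vertices.
Let $H'$ be the disjoint union of one copy of $H$ for each block of size $r$, and of $b$ cliques of size $j$ for each block of size $j<r$.
Then $X=V(H')$ has $n=bN$ points.
Define $d$ on distinct points by
\[
d(x,y)^q=\begin{cases}1-a&\text{if $x$ and $y$ are adjacent in $H'$},\\ 3/2&\text{if $x$ and $y$ are at distance $2$ in $H'$},\\ 1&\text{otherwise}.\end{cases}
\]
All distances are within a factor of $2$, so $d$ is a metric.
Each point lies in $O(1)$ pairs with $d\neq 1$, and
$\|f(x)-f(y)\|^q\leq\frac{2^q}{n}\sum_z(\|f(x)-f(z)\|^q+\|f(y)-f(z)\|^q)$.
Hence every $f$ satisfies
\begin{align}
\ex(f)=(1\pm O(1/n))\,n^{-2}\sum_{x\neq y}\|f(x)-f(y)\|^q.\label{eq:sparse}
\end{align}

\textbf{Completeness.}
Suppose that $H$ has a partition into $r$-cliques.
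Take $b$ cells.
Scale a copy of the pattern onto each cell, and shrink it by a factor of $1-\delta$ about the center of the cell.
The cliques that partition $H'$ have the same sizes as the blocks of these copies.
Let $f'$ map the cliques to blocks of equal size by a uniformly random bijection.
By \eqref{eq:sparse}, $\ex(f')=1+o(1)$.

Two positions in different blocks receive vertices at distance $2$ with probability $O(1/b)$.
So the expected contribution to $n^2\co(f')$ of the pairs inside cells is at most
\[
(1+o(1))(\eta+\delta)(1-\delta)^{-q}(bN)^{1+q/k}\co(\varphi_\delta).
\]
The sum $\sum_{z\in\mathbb{Z}^k\setminus\{0\}}\|z\|^{-q}$ converges.
So the pairs in different cells contribute at most $C_\delta N^2b^{1+q/k}$, where $C_\delta$ depends only on $\delta$ and $\varphi_\delta$.
Since $q>k$, this is at most $\delta n^{1+q/k}$ for large $N$.
Therefore
\begin{align}
\E[\ex(f')]\,\E[\co(f')]\leq(\eta\Gamma+O(\delta))\,n^{q/k-1}.\label{eq:yes}
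\end{align}

\textbf{Soundness.}
Suppose that $H$ is a negative instance, and let $f$ be any normalized embedding.
Take the clique partition of $H'$ given by Lemma \ref{lem:greedy}, and regard its parts as blocks.
By the choice of $a$,
\[
n^2\co(f)\geq\sum_{x\neq y}w_{xy}\|f(x)-f(y)\|^{-q}.
\]
At most $(1-c)(\pi+\delta)n\leq(1-c/2)\pi n$ points lie in blocks of size $r$.
Restricting the points and the blocks to a grid cube of side $\delta$, and rescaling, gives a pattern.
Call the cube \emph{deficient} if this pattern has $r$-fraction at most $\pi'=(1-c/4)\pi$.
By Markov's inequality, at least $cn/4$ points lie in deficient cubes.
At least $cn/8$ of them are within distance $(8/c)^{1/q}$ of the origin.

Let $X'$ consist of all points mapped into the cubes of ${\cal Q}$, and let $\varphi$ be its histogram.
For $\delta\leq c/8$, the deficient cubes carry mass at least $c/8$ inside a ball whose radius does not depend on $\delta$.
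By H\"older's inequality they contribute at least some $c_1>0$ to $\co(\varphi)$, with $c_1$ independent of $\delta$.

The cubes with $n_Q\leq\sqrt n$ contribute $o(1)$ to $\co(\varphi)$.
Every other cube has energy at least $\eta-o(1)$.
If it is deficient, its energy is at least $\eta+c_0$ by Lemma \ref{lem:pattern}(2).
Counting only pairs inside cubes, and using \eqref{eq:hist} and \eqref{eq:sparse}, we get
\begin{align}
\ex(f)\,\co(f)\geq(\eta\Gamma+c_0c_1-O(\delta))\,n^{q/k-1}.\label{eq:no}
\end{align}

For small $\delta$, the bounds \eqref{eq:yes} and \eqref{eq:no} differ by a constant factor, and the latter tends to infinity.
By \eqref{eq:product}, the values of $\OPT$ in the two cases also differ by a constant factor.
The gap survives when the three distances are replaced by sufficiently close rational constants.
\end{proof}

\section{Hardness at the dimension}\label{sec:at}

In this Section $q=k$.
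We plant many cliques in a random graph, and show that any near-optimal embedding reveals a constant fraction of them.

Let $r=\lfloor n^{1/3}\rfloor$ and $T=\lceil n/r\rceil$.
Let $H_0$ be drawn from $G(n,1/2)$, with vertex set $X$.
Obtain $H$ by adding cliques on independent uniformly random $r$-sets $K_1,\ldots,K_T$.
Set $d(x,y)=1$ on the edges of $H$, and $d(x,y)=2$ on all other pairs.
With probability $1-o(1)$ the following hold:
\begin{description}
\item{(P1)} For all $j$ and all $S,S'\subseteq X$ of size at most $j$, the number of pairs in $S\times S'$ that are adjacent in $H_0$ is $|S||S'|/2\pm O(j^{3/2}\sqrt{\log n})$.
\item{(P2)} Every vertex lies in at most $\log n$ of the $K_i$, and has at most $0.6r$ neighbors under $H_0$ in each of them. Any two of the $K_i$ share at most $4$ vertices.
\item{(P3)} The $K_i$ cover at least $0.6n$ vertices.
\end{description}
Properties (P1) and (P2) follow from Chernoff and union bounds; note that two given cliques share $5$ vertices with probability at most $(r^2/n)^5=o(T^{-2})$.
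Property (P3) follows from McDiarmid's inequality, since the expected coverage is at least $(1-1/e)n$.
The three lemmas below assume (P1)--(P3), and that $n$ is large.

Let $\omega$ be the volume of the unit ball of $\R^k$, and set
\[
w_+=\frac{1+2^k}{2},\qquad w_-=\frac{1+2^{-k}}{2},\qquad\Psi=w_+w_-\,\omega\,\Gamma\log n.
\]
The planted cliques have $o(n^2)$ edges.
So the averages of $d^k$ and $d^{-k}$ over all pairs are $w_++o(1)$ and $w_-+o(1)$.

\begin{lemma}[Using the cliques]\label{lem:upper}
$\OPT\leq 2\sqrt{0.96\Psi}$.
\end{lemma}

\begin{proof}
Let $N=\lfloor n^{1/(4k)}\rfloor^k$.
Assign each covered vertex to one of its cliques, and cut the resulting sets into groups of size $N$.
This leaves out at most $TN=o(n)$ covered vertices.
Group the remaining vertices arbitrarily.
We obtain $b=\lceil n/N\rceil$ groups, all but one of size $N$, and at least half of them are cliques.

Take $b$ cells, and place in each the centers of its $N$ congruent subcubes.
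Let $f'$ assign the groups to the cells, and the vertices of each group to positions in its cell, uniformly at random.
Inside each cube of $\varphi_\delta$, the positions lie on a cubic lattice with $(1+o(1))n\varphi_\delta$ points per unit volume.
Recall that $\sum_{z\in\mathbb{Z}^k,\,0<\|z\|\leq t}\|z\|^{-k}=\omega\log(t^k)+O(1)$ for $t\geq 1$.
It follows that the sum of $\|u-v\|^{-k}$ over all pairs of positions is at most
\[
(1+o(1))\,\omega\,\co(\varphi_\delta)\,n^2\log n.
\]
Since $\log N=(1/4-o(1))\log n$, the pairs inside cells account for at least a $(1/4-o(1))$-fraction of this quantity.

For positions in different cells, the expected values of $d^k$ and $d^{-k}$ are at most $w_++o(1)$ and $w_-+o(1)$.
For positions in the same cell, the expected value of $d^k$ is at most $(1+w_+)/2+o(1)$, by (P1).
Hence $\E[\ex(f')]\leq w_-+o(1)$, and
\[
\E[\co(f')]\leq\Big(w_+-\frac{w_+-1}{8}+o(1)\Big)\,\omega\,(\Gamma+\delta)\log n.
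\]
As $w_+\geq 3/2$, we have $w_+-(w_+-1)/8\leq\frac{23}{24}w_+$.
The claim follows from \eqref{eq:product} for small $\delta$.
\end{proof}

Given $f$, a \emph{range} is the preimage of a closed Euclidean ball.
We say that $f$ \emph{exposes} $K_i$ if some range $S$ has $|S|\geq\log^2n$ and $|S\cap K_i|\geq\delta^2|S|$.

\begin{lemma}[Ignoring the cliques]\label{lem:lower}
If $\delta$ is small enough and $f$ exposes at most $\delta T/2$ of the cliques, then $\cost(f)\geq 2\sqrt{0.99\Psi}-1$.
\end{lemma}

\begin{proof}
It suffices by \eqref{eq:product} to bound $\ex(f)\,\co(f)$, so we may normalize $f$.
Remove from $X$ the points mapped outside the cubes of ${\cal Q}$, the points of exposed cliques, and the points that lie in more than $2/\delta$ cliques.
Since $Tr\leq 2n$, each of these sets has size at most $\delta n$.
Let $X'$ be the remaining set, and let $\varphi$ be its histogram.

We first bound the expansion.
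By (P1), the sum of $d^{-k}$ over the pairs of $X'$ between two distinct cubes $Q,Q'$ is at least $w_-n_Qn_{Q'}-o(n^2)$.
The number of cubes does not depend on $n$, and each has diameter $O(\delta)$.
Hence $\ex(f)\geq w_-\ex(\varphi)-O(\delta)$.
Since also $\ex(f)\geq 2^{-k}$, we obtain
\begin{align}
\ex(f)\geq(1-O(\delta))\,w_-\,\ex(\varphi).\label{eq:exlow}
\end{align}

We next bound the contraction.
For a range $S$, let $S'=S\cap X'$ and $W(S)=\sum_{x\neq y\in S}d(x,y)^k$.
Suppose that $|S|\geq\log^2n$.
The number of pairs of $S'$ that lie in a common planted clique is at most
\[
\sum_i|S'\cap K_i|^2\leq\delta^2|S|\cdot(2/\delta)|S|=2\delta|S|^2.
\]
With (P1), this gives $W(S)\geq w_+|S'|^2-O(\delta)|S|^2$.
Also $W(S)\geq|S|^2/2$.
Therefore every range, large or small, satisfies
\begin{align}
(1+O(\delta))\,W(S)\geq w_+\big(|S'|^2-|S|\log^2n\big).\label{eq:range}
\end{align}

Let $v_t(z)$ be the volume of the intersection of two balls of radius $t$ whose centers differ by $z$.
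Since $\int v_1(z)\,dz=\omega^2$, polar coordinates give $\int_0^\infty t^{-2k-1}v_t(z)\,dt=(\omega/k)\|z\|^{-k}$.
Let $S_{u,t}$ be the range of the ball with center $u$ and radius $t$.
Then
\begin{align}
n^2\co(f)=\frac k\omega\int_0^\infty t^{-2k}\int_{\R^k}W(S_{u,t})\,du\,\frac{dt}{t}.\label{eq:balls}
\end{align}
Let $(n^{-1}\log^3n)^{1/k}\leq t\leq 1/\log n$.
Applying Cauchy--Schwarz to the points of each cube, and then \eqref{eq:hist}, we get
\[
\int|S'_{u,t}|^2du\geq\sum_Q\frac{(n_Q\,\omega t^k)^2}{(\delta+2t)^k}\geq(1-O(\delta))\,\omega^2t^{2k}n^2\co(\varphi).
\]
The term $\log^2n\int|S_{u,t}|\,du=n\omega t^k\log^2n$ is an $o(1)$-fraction of this.
The chosen interval of radii has measure $(1/k-o(1))\log n$ under $dt/t$.
So \eqref{eq:range} and \eqref{eq:balls} give
\[
\co(f)\geq(1-O(\delta))\,w_+\,\omega\,\co(\varphi)\log n.
\]
Multiplying by \eqref{eq:exlow}, we conclude that $\ex(f)\,\co(f)\geq(1-O(\delta))\Psi\geq 0.99\Psi$.
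\end{proof}

\begin{lemma}[Recovering exposed cliques]\label{lem:recover}
Given $H$ and $f$, we can compute in polynomial time a list of sets that includes every exposed clique.
\end{lemma}

\begin{proof}
The ranges correspond to faces of an arrangement of $n$ hyperplanes in $\R^{k+1}$, so they can be listed in polynomial time.
Let $\ell=\lceil c'\log n\rceil$, for a large constant $c'$.
Split each range of size at least $\log^2n$ into pieces with between $\lceil\ell/\delta^2\rceil$ and $2\lceil\ell/\delta^2\rceil$ vertices.
Enumerate all $\ell$-subsets $U$ of each piece.
There are polynomially many of them, and if $K_i$ is exposed, then one of them lies in $K_i$.

Let $U\subseteq K_i$, and let $U'$ consist of $U$ and its common neighbors in $H$.
Then $K_i\subseteq U'$.
By (P2), a vertex outside $K_i$ has at most $4\log n$ planted edges into $K_i$.
So each vertex of $U'\setminus K_i$ has at least $0.9\ell$ neighbors in $U$ under $H_0$.
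For large $c'$, (P1) then implies $|U'\setminus K_i|<\ell$.

Every vertex of $K_i$ has at least $r-1$ neighbors in $U'$.
Every other vertex has at most $0.6r+4\log n+\ell<r-1$.
It therefore suffices to list, for each enumerated $U$, the set of vertices with at least $r-1$ neighbors in $U'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:at}]
Suppose that such an algorithm exists, and fix $\delta$ as in Lemma \ref{lem:lower}.
We are given $H_0$ with the clique $K_1$ planted in it.
We plant $K_2,\ldots,K_T$ ourselves, and run the algorithm on $(X,d)$.
With probability at least $2/3-o(1)$, properties (P1)--(P3) hold and the output $f$ has $\cost(f)\leq 1.01\,\OPT$.
Since $1.01\sqrt{0.96}<\sqrt{0.99}$ and $\Psi\to\infty$, Lemmas \ref{lem:upper} and \ref{lem:lower} then show that $f$ exposes more than $\delta T/2$ cliques.

The algorithm sees only $H$, and the joint distribution of $H$ and the cliques is invariant under permuting $K_1,\ldots,K_T$.
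So with probability at least $\delta/3-o(1)$, properties (P1)--(P3) hold and $K_1$ is exposed.
In that case the list of Lemma \ref{lem:recover} contains $K_1$.
Testing each listed set against the input graph finds an $r$-clique, which contradicts the hypothesis.
\end{proof}

\end{document}
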